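# From Alternating to Deterministic Automata: Tight Bounds for Every Acceptance Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct construction, without Safra trees, that turns an alternating ω-automaton with an arbitrary Muller condition into a deterministic parity automaton. If the automaton has $n$ states and the Zielonka tree of its condition has $\ell$ leaves and height $h$, the result has $2^{N^{O(1)}}$ states, where $N=\ell(h+2)^n$. We prove a lower bound of $2^{N^{\Omega(1)}}$ for every condition. In particular, alternating Muller and Emerson–Lei automata can be determinized with a doubly exponential blow-up, whereas the standard route is triply exponential. For guarded formulae of the full linear-time μ-calculus, of length $n$ and alternation depth $d$, the cost is $2^{2^{\Theta(n\log d)}}$.

## 1 Introduction

Reactive synthesis and the quantitative verification of Markov decision processes both work with specifications given as deterministic ω-automata. Temporal and fixpoint logics translate cheaply into *alternating* automata, so the expensive step is the one from alternation to determinism. Classically it is split in two. One first builds a nondeterministic Büchi automaton (NBA) [MH84, MS95], and then applies Safra's construction or a variant of it [Saf88, Pit07].

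Esparza and Křetínský [EK14] showed how to avoid this detour for LTL and for the alternation-free linear-time μ-calculus. Their approach has since been simplified and extended [EKS20, SE20, LP26]. These translations give small automata in practice, but their worst case is doubly exponential, like that of the classical route, and they do not go beyond weak acceptance conditions. This leaves two questions. Is there a direct construction for all alternating automata, and so for the full μ-calculus? And can such a construction beat the two-step bound asymptotically?

We answer both positively, and determine the cost of determinization for every acceptance condition, up to a constant factor in the second exponent. Table 1 shows the main special cases. For Muller and Emerson–Lei conditions we save a whole exponential. For a fixed number of priorities we obtain $2^{2^{O(n)}}$ states instead of $2^{2^{O(n\log n)}}$.

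| Acceptance condition | Two-step upper bound | This paper |
|---|---|---|
| parity, $3\le d\le n$ priorities | $O(n\log n)$ | $\Theta(n\log d)$ |
| Rabin or Streett, $k\geq 2$ pairs | $O(nk\log nk)$ | $\Theta((n+k)\log k)$ |
| Muller or Emerson–Lei, $k\geq 2$ colours | $O(n\,k!\log(n\,k!))$ | $\Theta((n+k)\log k)$ |

*Table 1. The value of $\log\log s$, where $s$ is the number of deterministic states needed for an alternating automaton with $n$ states.*

The construction is compositional. There is one component for each branch of the Zielonka tree of the condition. A component treats the colours as priorities, in the order given by its branch, and records what the existential player can enforce on a finite block of the input. We show that these records together determine acceptance. A stack of tokens then cuts the input into blocks and extracts a verdict from their records.

The saving has a simple source. The classical route multiplies the *states* of the alternating automaton by the $\ell$ branches of the tree. We multiply only the *set on which the records act*, which is already exponentially large.

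We proceed incrementally. Section 3 builds a deterministic automaton from any suitable family of records. Section 4 provides such a family for every alternating automaton. Section 5 proves the lower bounds, and Section 6 treats the μ-calculus. The longer proofs are in the Appendix.

**Related work.** The middle column of Table 1 gives the best bounds known to us. They come from alternation removal [MS95, DK08, CZ11, BKLS20] followed by Safra's construction, with a preliminary conversion to parity in the last row. A better first step would not help. Michel's example [Mic88], combined with its dual, gives automata with three priorities for which both the language and its complement need NBAs with $2^{\Omega(n\log n)}$ states. For Emerson–Lei conditions the NBA may have to be doubly exponential [SV89]. A lower bound of $2^{2^{\Omega(n)}}$ for determinization is classical [CKS81, KR10].

Our tokens, and the image of older tokens buying younger ones, come from the Mojmir automata of [EK14]. Determinization with a stack of semigroup elements goes back to [LPW91, Col11]. Section 3 is a version of that idea in which the stack height is bounded by the degree of a transformation semigroup. The induction in Section 4 follows Zielonka [Zie98]. Evaluating a single move along one branch of the tree also underlies [CCF21, HLP24]; we apply this to whole blocks of the input. The lower bounds use the list-and-query pattern of [CKS81, KR10], and Section 5.2 adapts the memory lower bound of [DJW97].

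## 2 Alternating Automata

We write $w[i,j)$ for the factor $w[i]\cdots w[j-1]$ of a word $w$. Fix a finite nonempty set $C$ of *colours*. An *acceptance condition* is a family $\mathcal F$ of nonempty subsets of $C$. It is called an Emerson–Lei condition when it is given by a Boolean formula over $C$.

**Definition 1.** An *alternating $\mathcal F$-automaton* $\mathcal A$ over a finite alphabet $\Sigma$ has a finite set $Q$ of states, an initial state, and a transition function $\delta$. Each $\delta(q,a)$ is a positive Boolean formula, possibly using $\mathbf{tt}$ and $\mathbf{ff}$, over atoms $(S,q')\in 2^C\times Q$.

A nonempty set of colours is *accepting* if it belongs to $\mathcal F$, and *rejecting* otherwise. The automaton also declares whether $\emptyset$ is accepting or rejecting. We call this the *status* of a set.

Acceptance of $w\in\Sigma^\omega$ is a game between Eve and Adam. In state $q$ at position $i$, Eve resolves the disjunctions of $\delta(q,w[i])$ and Adam the conjunctions. Reaching $\mathbf{tt}$ or $\mathbf{ff}$ is an immediate win for Eve or Adam, respectively. Reaching $(S,q')$ *emits* the colours of $S$, and the play continues in $q'$ at position $i+1$. Eve wins an infinite play if the set of colours emitted infinitely often is accepting. The language $\mathsf L(\mathcal A)$ contains the words on which Eve wins from the initial state.

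Muller games on countable graphs are determined [Zie98]. So exchanging the players and all statuses complements the language. We call this *dualizing*.

Deterministic automata are assumed complete. A deterministic parity automaton (DPA) has priorities on its transitions, and accepts if the largest priority seen infinitely often is even. Let $\det(n,\mathcal F)$ be the least $s$ such that every alternating $\mathcal F$-automaton with at most $n$ states has an equivalent DPA with at most $s$ states.

### 2.1 The Zielonka tree

**Definition 2** ([Zie98])**.** The root of the *Zielonka tree* of $\mathcal F$ is labelled $C$. A node $x$ with label $C_x$ has one child for each maximal nonempty subset of $C_x$ whose status differs from that of $C_x$. A node has the status of its label. We write $\ell$ for the number of leaves, and $h$ for the largest number of nodes on a branch.

The definition gives the following property.

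> (★) If a nonempty set $I\subseteq C_x$ is contained in the label of no child of $x$, then $I$ has the status of $x$.

With $k$ colours we have $h\le k$. We also have $\ell\le k!$, because siblings have incomparable labels, so each maximal chain of subsets of $C$ contains the labels of at most one branch.

**Example 3.** The tree of a parity condition with $d$ priorities is a path, so $\ell=1$ and $h=d$. A Rabin condition with $k$ pairs has colours $r_i,g_i$ and accepts $I$ if $g_i\in I$ and $r_i\notin I$ for some $i$. A branch removes some $r_i$, then $g_i$, then another $r_j$, and so on. Hence $\ell=k!$ and $h=2k$. The dual Streett condition has the same tree.

Our main result is the following.

**Theorem 4.** *Let $\mathcal F$ be any acceptance condition, and let $N=\ell\,(h+2)^n$. For every $n\ge 8$,*
$$2^{N^{1/6}}-1\;\le\;\det(n,\mathcal F)\;\le\;2N^{N^2}.$$
*The upper bound holds for all $n\geq 1$ and uses at most $2N$ priorities. The lower bound holds for all deterministic automata whose acceptance depends only on the set of transitions taken infinitely often.*

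The lower bound uses the freedom to choose the status of $\emptyset$. For parity, Rabin and Streett conditions, either choice can be simulated with one more priority or pair. The right column of Table 1 therefore follows from Theorem 4 and Example 3. For its last row, use $h\le k$ and $\ell\le k!$ for the upper bound, and $\lfloor k/2\rfloor$ Rabin pairs for the lower bound.

## 3 DPAs for Languages with a Summary

We first isolate what the deterministic automaton needs to know about a language.

**Definition 5.** A *summary of degree $N$* for $L\subseteq\Sigma^\omega$ is a family of maps $F_u\colon Z\to Z$, for $u\in\Sigma^+$, on a set $Z$ with $N\ge2$ elements, such that:

- **(S1)** $F_{uv}=F_u\circ F_v$.
- **(S2)** If $F_{u_i}=F_{u'_i}$ for all $i\in\mathbb N$, then $u_0u_1\cdots\in L$ iff $u'_0u'_1\cdots\in L$.

By (S1), the last letter of a word acts first. One should think of $F_u$ as pulling an objective back from the end of $u$ to its beginning. The *rank* $\mathrm{rk}(f)$ of a map $f$ is the size of its image $\mathrm{Im}\,f$.

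The automaton creates a token at every step. Each token owns the block of input between its birth and the birth of the next surviving token, and stores the map of that block. The map of the whole suffix read since its birth is then a product of stored maps. When two neighbouring tokens have suffix maps of equal rank, the older one *buys* all younger tokens. So at most $N$ tokens survive a step.

**Definition 6.** The states of the DPA $\mathcal D(F)$ are the sequences $(g_1,\dots,g_m)$ of maps $Z\to Z$ in which the rank of $g_j\circ\cdots\circ g_m$ strictly increases with $j$. The initial state is the empty sequence.

On a letter $a$, put $g_{m+1}=F_a$ and $f_j=g_j\circ\cdots\circ g_{m+1}$. Then $\mathrm{rk}(f_1)\le\dots\le\mathrm{rk}(f_{m+1})$, and there are two cases.

- If all these inequalities are strict, move to $(g_1,\dots,g_{m+1})$ with priority $1$.
- Otherwise let $j$ be least with $\mathrm{rk}(f_j)=\mathrm{rk}(f_{j+1})$, and move to $(g_1,\dots,g_{j-1},f_j)$. We say that *token $j$ buys*, with *receipt*
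$$(p,g,z)=(g_1\circ\cdots\circ g_j,\;g_j,\;f_{j+1}).$$
The priority is $2(N+1-j)$ if the receipt is good, and $2(N+1-j)-1$ otherwise.

An infinite word *fits* $(p,g,z)$ if it can be written as $u_0u_1u_2\cdots$, with nonempty blocks, such that $F_{u_0}=p$ and, for all $i\ge1$,
$$g\circ F_{u_i}=g\qquad\text{and}\qquad \mathrm{Im}\,F_{u_i}\subseteq\mathrm{Im}\,z .$$
The receipt is *good* if some word of $L$ fits it.

**Example 7.** Let $L$ contain the words over $\{a,b\}$ with finitely many $b$. Take $Z=\{0,1\}$, $F_a=\mathrm{id}$, and $F_b=c$, the constant map $0$.

From the state $(c,\mathrm{id})$, the letter $a$ produces the ranks $1,2,2$. Token 2 buys with the good receipt $(c,\mathrm{id},\mathrm{id})$, and the priority is $2$. The letter $b$ produces the ranks $1,1,1$. Token 1 buys with the receipt $(c,c,c)$, which is not good, and the priority is $3$.

The construction works for two reasons. All words that fit a given receipt agree on membership in $L$. And the input fits every receipt that is issued infinitely often by the oldest token that keeps buying.

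**Theorem 8.** *If $F$ is a summary of degree $N$ for $L$, then $\mathcal D(F)$ recognizes $L$. It has at most $2N^{N^2}$ states and $2N$ priorities.*

## 4 DPAs for Arbitrary Alternating Automata

Fix an alternating $\mathcal F$-automaton $\mathcal A$ with $n$ states. We construct a summary of degree at most $\ell(h+2)^n$ for its language.

First we account for uncoloured transitions. To each leaf whose status differs from that of $\emptyset$, attach a child labelled $\emptyset$. The resulting tree $T$ has $\ell$ leaves, its branches have at most $h+1$ nodes, and it satisfies (★) for $I=\emptyset$ as well.

### 4.1 The component of a branch

Let $B$ be a branch of $T$. For $S\subseteq C$, let $\lceil S\rceil$ be the lowest node of $B$ whose label contains $S$. Write $x\sqcup y$ for the higher of two nodes. Then $\lceil S\cup S'\rceil=\lceil S\rceil\sqcup\lceil S'\rceil$, and $\lceil\emptyset\rceil$ is the leaf of $B$.

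We order $B$ by Eve's preference, as is usual for priorities. If $x$ is strictly higher than $y$, put $y\prec x$ when $x$ is accepting, and $x\prec y$ when $x$ is rejecting. This is a linear order. It lists the rejecting nodes from the top down, followed by the accepting nodes from the bottom up.

**Definition 9.** A *target* for $B$ is a set $X\subseteq B\times Q$ such that $(x,q)\in X$ and $x\preceq y$ imply $(y,q)\in X$. The set of targets is denoted $Z_B$.

A target chooses one upward closed subset of $B$ for each state. Hence $|Z_B|\le(h+2)^n$.

**Definition 10.** For a letter $a$ and a target $X$, let $F^B_a(X)$ contain the pairs $(x,q)$ such that $\delta(q,a)$ is satisfied by the set of atoms
$$\{(S,q')\mid (x\sqcup\lceil S\rceil,\,q')\in X\}.$$
Extend this to nonempty words by $F^B_{uv}=F^B_u\circ F^B_v$.

A play on a finite word ends either in an immediate win or in an *outcome* $(S,q')$. Here $S$ is the set of all colours emitted and $q'$ is the last state. When we say that a player *forces* certain outcomes, an immediate win for that player is always allowed too.

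**Lemma 11.** *The map $F^B_u$ sends targets to targets. Moreover, $(x,q)\in F^B_u(X)$ iff Eve can force, on $u$ from $q$, an outcome $(S,q')$ with $(x\sqcup\lceil S\rceil,q')\in X$.*

*Proof.* For the first claim it suffices that $x\prec y$ implies $x\sqcup z\preceq y\sqcup z$. If $z$ is at least as high as both $x$ and $y$, the two sides are equal. Otherwise the higher of $x,y$ still decides the comparison. The second claim follows by induction on $|u|$, using $\lceil S\cup S'\rceil=\lceil S\rceil\sqcup\lceil S'\rceil$. ∎

### 4.2 The product of the components

Let $Z$ be the disjoint union of the sets $Z_B$ over all branches $B$, and let $F_u$ act as $F_u^B$ on $Z_B$. Then $|Z|\le\ell(h+2)^n$, and (S1) holds. The family $F$ forgets a great deal, because it never relates two branches within one block.

**Example 12.** Let $C=\{1,2\}$ and $\mathcal F=\{C\}$, with $\emptyset$ rejecting. The tree has an accepting root and the rejecting leaves $\{1\}$ and $\{2\}$. Consider one state $q$ with
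$$\delta(q,a)=(\{1\},q)\vee(\{2\},q),\qquad \delta(q,b)=(\{1,2\},q).$$
On either branch, both letters allow Eve to force the root. So $F_a=F_b$, although only $b$ lets her emit both colours at once. No harm is done, since on a sequence of $a$'s she can alternate between the colours.

The example is typical. A player who needs several branches can serve them in turn, changing branch only between blocks.

**Theorem 13.** *The family $F$ is a summary for $\mathsf L(\mathcal A)$.*

Theorems 8 and 13 give the upper bound of Theorem 4. The construction is effective.

**Corollary 14.** *From an alternating Emerson–Lei automaton, an equivalent DPA can be computed in doubly exponential time. For specifications given by such automata, realizability and the quantitative verification of Markov decision processes are in 2EXPTIME.*

Both problems are 2EXPTIME-hard already for LTL [Ros92, CY95].

## 5 Lower Bounds

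Both lower bounds use the same kind of input. Let $\mathcal X$ be a finite nonempty set. Suppose we have a nonempty word $\alpha_U$ for each nonempty $U\subseteq\mathcal X$, and a nonempty word $\beta_\xi$ for each $\xi\in\mathcal X$. A *round* is a word $\alpha_U\beta_\xi$. It is *safe* if $\xi\in U$.

**Lemma 15.** *Suppose that $L$ contains every infinite sequence of safe rounds, and no sequence of rounds in which infinitely many are unsafe. Let $\mathcal D$ be a deterministic automaton for $L$ or its complement, whose acceptance depends only on the set of transitions taken infinitely often. Then $\mathcal D$ has at least $2^{|\mathcal X|}-1$ states.*

Our rounds start with the letter $\vdash$, end with $\dashv$, and contain a list of *items*, each starting with $\diamond$. Both automata use the following transitions, with initial state $\mathit{idle}$:
$$\begin{aligned}
\delta(\mathit{idle},\vdash)&=\mathit{idle}\wedge\mathit{choose}, &\qquad \delta(\mathit{choose},\diamond)&=\mathit{choose}\vee\mathit{check},\\
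\delta(\mathit{choose},\dashv)&=\mathbf{ff}, & \delta(\mathit{check},\diamond)&=\delta(\mathit{check},\dashv)=\mathbf{tt}.
\end{aligned}$$
A bare state $q$ abbreviates $(\emptyset,q)$, and every transition not listed is an uncoloured self-loop. So Adam selects rounds, Eve must choose an item in each selected round, and Adam then challenges that item.

Dualizing preserves the shape of the Zielonka tree and the size of deterministic automata. We may therefore dualize $\mathcal F$ whenever convenient.

### 5.1 The cost of the height

Take a branch with labels $C_1\subset\dots\subset C_h$. Let $C_0=\emptyset$, with the status opposite to that of $C_1$. After dualizing if necessary, $C_j$ is accepting iff $j$ is even. Emitting $C_j$ thus acts as priority $j$.

Order $\{0,\dots,h\}$ by $\preceq$ as in Section 4.1, and add a largest element $\top$. This gives a chain $H$ with $h+2$ elements. Let $m=n-3$, and let $\mathcal X$ be a largest antichain of $H^m$. Using letters $a_{i,y}$ and $b_{i,y}$, for $1\le i\le m$ and $y\in H$, put
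$$\alpha_U={\vdash}\prod_{\eta\in U}\diamond\,a_{1,\eta_1}\cdots a_{m,\eta_m},\qquad \beta_\xi=b_{1,\xi_1}\cdots b_{m,\xi_m}{\dashv}.$$

Adam challenges an item by picking one coordinate. We add states $\mathit{wait}_1,\dots,\mathit{wait}_m$ with
$$\delta(\mathit{check},a_{i,y})=\mathit{check}\wedge(C_y,\mathit{wait}_i)\qquad\text{for }y\ne\top,$$
$$\delta(\mathit{wait}_i,b_{i,x})=\begin{cases}
\mathbf{ff}&\text{if }x=\top,\\
(C_0,\mathit{idle})&\text{if }x=0,\\
(C_{x-1},\mathit{idle})&\text{if }x\text{ is even and positive},\\
(C_{x+1},\mathit{idle})&\text{if }x\text{ is odd and }x<h,\\
\mathbf{tt}&\text{if }x\text{ is odd and }x=h.
\end{cases}$$
The automaton never stores the value $\eta_i$. The acceptance condition compares it with $\xi_i$.

**Theorem 16.** *For $n\ge4$, this $n$-state automaton satisfies the hypothesis of Lemma 15, with $|\mathcal X|\ge(h+2)^{n-4}/n$.*

For $h=1$ this gives a lower bound of $2^{\Omega(3^n/n)}$ for alternating Büchi automata. In that case the two-step bound $2^{O(n3^n)}$ is optimal up to a polynomial factor in the exponent, and is sharper than our general upper bound.

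### 5.2 The cost of the leaves

Define $\mathit{mem}(x)$ to be $1$ at a leaf, the sum over the children at an accepting inner node, and the maximum over the children at a rejecting inner node [DJW97]. Define $\mathit{mem}'$ with sum and maximum exchanged.

By induction, there are at most $\mathit{mem}(x)\cdot\mathit{mem}'(x)$ leaves below $x$, because $\sum_i s_it_i\le(\sum_i s_i)\max_i t_i$. After dualizing if necessary, we therefore have $\mathit{mem}(\text{root})\ge\sqrt\ell$. Declare $\emptyset$ accepting.

Prune the tree, keeping at each rejecting inner node only one child, of largest $\mathit{mem}$. Let $\mathcal X$ be the set of leaves of the pruned tree, so that $|\mathcal X|\ge\sqrt\ell$. An *option* of a leaf $\lambda$ is a node of the pruned tree that is not on the branch of $\lambda$, but whose parent is. Every option is rejecting and has an accepting parent.

The item $\langle\lambda\rangle$ consists of $\diamond$ followed, for each option $y$ of $\lambda$, by the letter $\#$ and the colours of $C_y$. Put
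$$\alpha_U={\vdash}\prod_{\lambda\in U}\langle\lambda\rangle,\qquad \beta_\xi=\Big(\prod_{\lambda\ne\xi}\langle\lambda\rangle\Big){\dashv}.$$
A safe round lists every leaf, and an unsafe round misses $\xi$.

Adam challenges an item by picking an option, whose colours are then emitted. This takes one more state:
$$\delta(\mathit{check},\#)=\mathit{check}\wedge\mathit{read},\qquad \delta(\mathit{read},c)=(\{c\},\mathit{read})\ \text{ for }c\in C,$$
and $\delta(\mathit{read},\sigma)=\mathit{idle}$ for $\sigma\in\{\#,\diamond,\dashv\}$.

**Theorem 17.** *This four-state automaton satisfies the hypothesis of Lemma 15, with $|\mathcal X|\ge\sqrt\ell$.*

We can now finish the proof of Theorem 4. For $n\ge8$ we have $n-4\ge n/2$ and $n\le3^{n/4}$, so $(h+2)^{n-4}/n\ge(h+2)^{n/4}$. Let $M$ be the larger of the two values of $|\mathcal X|$. Then $M^6=M^2M^4\ge\ell(h+2)^n=N$, and Lemma 15 gives the lower bound.

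## 6 The Full Linear-Time μ-Calculus

The linear-time μ-calculus extends propositional logic with the next operator $\mathbf X$ and with least and greatest fixpoints [Var88]. We assume familiarity with its evaluation game. A formula is *guarded* if an $\mathbf X$ separates every occurrence of a variable from its binder. Its *length* is the size of its syntax tree.

A guarded formula of length $n$ and alternation depth $d$ has an equivalent alternating parity automaton with $O(n)$ states and $O(d)$ priorities (see [Var88, Wil01]). So Theorem 4 removes the restriction to alternation-free formulae in [EK14].

The automaton of Section 5.1 has about $nh$ transitions, too many to give a matching bound in terms of length. Writing priorities in unary and finding coordinates by counting solves this problem.

**Theorem 18.** *Let $n$ be sufficiently large and $6\le d\le n$. In the worst case, a DPA for a guarded formula of length at most $n$ and alternation depth at most $d$ has $2^{2^{\Theta(n\log d)}}$ states. The lower bound holds over a fixed alphabet.*

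Thus every fixed level of alternation costs $2^{2^{O(n)}}$, as LTL does, while the full logic costs $2^{2^{\Theta(n\log n)}}$.

## 7 Conclusions

We have given one Safraless construction for all alternating ω-automata. It has a component for each branch of the Zielonka tree and a stack of tokens that combines them. For every acceptance condition, its size is optimal up to a constant factor in the second exponent. The height of the tree costs a factor $\log h$ per state in that exponent, while the leaves cost only an additive $\log\ell$. As a result, arbitrary Muller conditions are no more expensive to determinize than Rabin conditions.

We have not determined the constant in the second exponent. For parity automata with $d$ priorities, the main gap is the square in the bound $N^{N^2}$ of Theorem 8. We have also not implemented the construction, and make no claim about its practical performance.

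## References

- **[BKLS20]** U. Boker, D. Kuperberg, K. Lehtinen, M. Skrzypczak. On the succinctness of alternating parity good-for-games automata. FSTTCS 2020.
- **[CCF21]** A. Casares, T. Colcombet, N. Fijalkow. Optimal transformations of games and automata using Muller conditions. ICALP 2021.
- **[CKS81]** A. Chandra, D. Kozen, L. Stockmeyer. Alternation. J. ACM 28, 1981.
- **[Col11]** T. Colcombet. Green's relations and their use in automata theory. LATA 2011.
- **[CY95]** C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. J. ACM 42, 1995.
- **[CZ11]** Y. Cai, T. Zhang. Tight upper bounds for Streett and parity complementation. CSL 2011.
- **[DJW97]** S. Dziembowski, M. Jurdziński, I. Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
- **[DK08]** C. Dax, F. Klaedtke. Alternation elimination by complementation. LPAR 2008.
- **[EK14]** J. Esparza, J. Křetínský. From LTL to deterministic automata: A Safraless compositional approach. CAV 2014.
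- **[EKS20]** J. Esparza, J. Křetínský, S. Sickert. A unified translation of linear temporal logic to ω-automata. J. ACM 67, 2020.
- **[HLP24]** D. Hausmann, M. Lehaut, N. Piterman. Symbolic solution of Emerson–Lei games for reactive synthesis. FoSSaCS 2024.
- **[KR10]** O. Kupferman, A. Rosenberg. The blow-up in translating LTL to deterministic automata. MoChArt 2010.
- **[LP26]** D. Lidell, N. Piterman. New translations from LTL with past to LDBA and DPA. arXiv:2610.15479, 2026.
- **[LPW91]** B. Le Saëc, J.-É. Pin, P. Weil. A purely algebraic proof of McNaughton's theorem on infinite words. FSTTCS 1991.
- **[MH84]** S. Miyano, T. Hayashi. Alternating finite automata on ω-words. Theor. Comput. Sci. 32, 1984.
- **[Mic88]** M. Michel. Complementation is more difficult with automata on infinite words. Manuscript, CNET, 1988.
- **[MS95]** D. Muller, P. Schupp. Simulating alternating tree automata by nondeterministic automata. Theor. Comput. Sci. 141, 1995.
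- **[Pit07]** N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3, 2007.
- **[Ros92]** R. Rosner. Modular synthesis of reactive systems. PhD thesis, Weizmann Institute, 1992.
- **[Saf88]** S. Safra. On the complexity of ω-automata. FOCS 1988.
- **[SE20]** S. Sickert, J. Esparza. An efficient normalisation procedure for linear temporal logic and very weak alternating automata. LICS 2020.
- **[SV89]** S. Safra, M. Vardi. On ω-automata and temporal logic. STOC 1989.
- **[Var88]** M. Vardi. A temporal fixpoint calculus. POPL 1988.
- **[Wil01]** T. Wilke. Alternating tree automata, parity games, and modal μ-calculus. Bull. Belg. Math. Soc. 8, 2001.
- **[Zie98]** W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theor. Comput. Sci. 200, 1998.

## A Proofs of Section 3

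**Proof of Theorem 8.** Ranks lie between $1$ and $N$, so a state has at most $N$ entries. Hence there are at most $\sum_{m=0}^N N^{Nm}\le2N^{N^2}$ states, and the priorities lie between $1$ and $2N$.

*All words that fit a receipt agree on membership in $L$.* In a receipt $(p,g,z)$ we have $\mathrm{rk}(g\circ z)=\mathrm{rk}(z)$, so $g$ is injective on $\mathrm{Im}\,z$. Therefore at most one map $e$ satisfies $g\circ e=g$ and $\mathrm{Im}\,e\subseteq\mathrm{Im}\,z$. Every word that fits the receipt has a factorization with maps $p,e,e,\dots$, and (S2) applies.

*The run on a word $w$.* By induction on $t$, the state after $t$ letters lists the maps of the blocks of a factorization of $w[0,t)$. Each step appends a one-letter block, and a purchase by token $j$ merges block $j$ with all later blocks.

Since states have bounded length, there are infinitely many purchases. Let $j$ be the least index that buys infinitely often. Consider the part of the run after the last purchase by a smaller index. Let $t_1<t_2<\cdots$ be the numbers of letters read when token $j$ buys in this part. Block $j$ starts at the same position $s$ throughout.

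At time $t_i$, block $j$ equals $w[s,t_i)$ and is the last block. Purchases by larger indices do not change it. So the receipt at time $t_{i+1}$ is
$$R_i=\big(F_{w[0,t_i)},\;F_{w[s,t_i)},\;F_{w[t_i,t_{i+1})}\big).$$

Suppose that $R_i=(p,g,z)$ for infinitely many indices $i_1<i_2<\cdots$. Put $u_0=w[0,t_{i_1})$ and $u_r=w[t_{i_r},t_{i_{r+1}})$ for $r\ge1$. Then $F_{u_0}=p$, and
$$g\circ F_{u_r}=F_{w[s,t_{i_r})}\circ F_{u_r}=F_{w[s,t_{i_{r+1}})}=g .$$
Moreover, $u_r$ has a prefix with map $z$, so $\mathrm{Im}\,F_{u_r}\subseteq\mathrm{Im}\,z$. Thus $w$ fits $(p,g,z)$. By the first part, this receipt is good iff $w\in L$.

There are finitely many possible receipts, so all but finitely many $R_i$ occur infinitely often. Hence almost all purchases by token $j$ have priority $2(N+1-j)$ if $w\in L$, and $2(N+1-j)-1$ otherwise. All other late steps have priority at most $2(N+1-j)-1$. So $\mathcal D(F)$ accepts $w$ iff $w\in L$. ∎

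## B Proofs of Section 4

**Proof of Theorem 13.** We must prove (S2). Let $F_{u_i}=F_{u_i'}$ for all $i$, and put $V=Q\times\mathbb N$.

Group the moves of the acceptance game on $u_0u_1\cdots$ into blocks. The block at the position $v=(q,i)\in V$ is the finite game on $u_i$ from $q$. We write its outcomes as $(S,v')$, with $v'=(q',i+1)$. Call the resulting game $G$, and define $G'$ in the same way from $u'_0u'_1\cdots$. In both games, an infinite play is judged by the set of colours that occur in infinitely many outcomes.

We use the hypothesis only in the following form.

> (†) Let $B$ be a branch, and let $(W_y)_{y\in B}$ be subsets of $V$ with $W_y\subseteq W_{y'}$ whenever $y\preceq y'$. In the block at any position, Eve can force an outcome $(S,v')$ with $v'\in W_{\lceil S\rceil}$ in $G$ iff she can in $G'$. The same holds for Adam and outcomes with $v'\notin W_{\lceil S\rceil}$.

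Indeed, for a position $(q,i)$ the set $\{(y,q')\mid(q',i+1)\in W_y\}$ is a target. The statement for Eve is then Lemma 11, with $x$ the leaf of $B$. The statement for Adam follows because finite games are determined.

*Frames.* A *frame* for a node $x$ of $T$ is a family $W=(W_y)$ of subsets of $V$, indexed by the proper ancestors $y$ of $x$, with $W_y\subseteq W_{y'}$ whenever $y\preceq y'$. Let $W^-$ be the union of the $W_y$ over rejecting $y$, and let $W^+$ be their intersection over accepting $y$. An empty union is $\emptyset$ and an empty intersection is $V$. Then $W^-\subseteq W^+$.

The game $G(x,W)$ is played like $G$, with two stopping rules.

- **(a)** Before a block is played at a position $v$: Eve wins if $v\in W^-$, and Adam wins if $v\notin W^+$.
- **(b)** After an outcome $(S,v')$ with $S\not\subseteq C_x$: let $y$ be the lowest ancestor of $x$ with $S\subseteq C_y$. Eve wins if $v'\in W_y$, and Adam wins otherwise.

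Define $G'(x,W)$ in the same way. These games are determined, and their winning conditions for infinite plays do not depend on finite prefixes.

*Claim. For every node $x$ and every frame $W$ for $x$, Eve wins $G(x,W)$ and $G'(x,W)$ from the same positions.*

At the root the frame is empty and neither rule ever applies, so the claim gives (S2). We prove it by induction from the leaves upwards.

Assume first that $x$ is accepting. Let $X$ be Eve's winning region in $G(x,W)$. Since $G$ and $G'$ can be swapped, it suffices to show that she wins $G'(x,W)$ from $X$.

By rule (a), $W^-\subseteq X\subseteq W^+$. In the order $\preceq$, the node $x$ lies above its rejecting proper ancestors and below its accepting ones. So adding $\widetilde W_x=X$ to $W$ gives a family $\widetilde W$ that is still monotone.

A winning strategy for $G(x,W)$ never leaves $X$ while the play continues. Together with rule (b), this gives:

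> (‡) Every outcome $(S,v')$ allowed by such a strategy satisfies $v'\in\widetilde W_y$, where $y$ is the lowest node among $x$ and its ancestors with $S\subseteq C_y$.

**Case 1: $x$ is a leaf.** By (‡), at each position of $X\setminus W^-$ Eve can force in $G$ an outcome with $v'\in\widetilde W_{\lceil S\rceil}$. By (†) she can do so in $G'$. If she does this in every block, she wins whenever the play stops, and otherwise she stays in $X$. In an infinite play, all colours emitted belong to $C_x$, so she wins by (★).

**Case 2: $x$ has children.** For each child $y$, the family $\widetilde W$ is a frame for $y$, with $\widetilde W^-=W^-$ and $\widetilde W^+=X$. Eve's winning strategy for $G(x,W)$ also wins $G(y,\widetilde W)$ from $X$. Indeed, by (‡) every stop is in her favour, and infinite plays are judged alike in both games. By the induction hypothesis, she wins $G'(y,\widetilde W)$ from $X$.

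She now plays $G'(x,W)$ in phases, going through the children of $x$ cyclically. In a phase for $y$ she follows a winning strategy for $G'(y,\widetilde W)$. Suppose that this game stops with an outcome $(S,v')$ such that $S\subseteq C_x$ and $S\not\subseteq C_y$. Then $v'\in X$, and she starts the next phase at $v'$. Every other way in which it can stop is also a win for her in $G'(x,W)$.

If some phase lasts forever, she wins, because the winning condition ignores finite prefixes. Otherwise there are infinitely many phases. Let $I$ be the set of colours emitted infinitely often. Then $I\subseteq C_x$. For each child $y$, infinitely many outcomes contain a colour outside $C_y$, so $I\not\subseteq C_y$. By (★), $I$ is accepting.

Finally, assume that $x$ is rejecting. Exchange the players and all statuses, and complement every set in the frame. This reverses $\preceq$ and preserves the form of (†), (★), (a) and (b). The argument above then shows that Adam's winning regions coincide. By determinacy, so do Eve's. ∎

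**Proof of Corollary 14.** With $k$ colours, the tree can be computed in exponential time, and $N\le k!\,(k+2)^n$ is exponential in the size of the input.

A breadth-first search lists all maps $F_u$, each with a witness $u$ of length at most $N^N$. To decide whether a receipt $(p,g,z)$ is good, look for witnesses $u$ and $v$ with $F_u=p$, $g\circ F_v=g$ and $\mathrm{Im}\,F_v\subseteq\mathrm{Im}\,z$. If there are none, no word fits the receipt. Otherwise it is good iff $uv^\omega\in\mathsf L(\mathcal A)$.

This last question is a Muller game with $k$ colours and a doubly exponential number $s$ of positions. It can be solved in time $(s\cdot k!)^{O(k)}$. So the DPA is computed in doubly exponential time.

The DPA has doubly exponentially many states and exponentially many priorities. Hence the parity game for realizability can be solved in doubly exponential time. The product with a Markov decision process can be analysed in time polynomial in its size. ∎

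## C Proofs of Section 5

**Proof of Lemma 15.** Consider the graph on the states of $\mathcal D$ with an edge from $q$ to $q'$ for each safe round that leads from $q$ to $q'$. Some sequence $u$ of safe rounds leads from the initial state to a state $q$ in a bottom strongly connected component of this graph. Let $v$ be a nonempty sequence of safe rounds that loops at $q$ and traverses every edge of the component.

We claim that the words $\alpha_U$ lead from $q$ to pairwise distinct states. Suppose that $\alpha_U$ and $\alpha_{U'}$ lead to the same state, with $\xi\in U\setminus U'$. Then the unsafe round $\alpha_{U'}\beta_\xi$ leads from $q$ to the same state as the safe round $\alpha_U\beta_\xi$. So some sequence $v'$ of safe rounds leads from there back to $q$.

Every transition on the loop $\alpha_{U'}\beta_\xi v'$ is also taken on $v$:

- those for $\alpha_{U'}$ occur in a safe round $\alpha_{U'}\beta_{\xi'}$ from $q$, with $\xi'\in U'$;
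- those for $\beta_\xi$ occur in the safe round $\alpha_U\beta_\xi$ from $q$;
- those for $v'$ occur in edges of the component.

Hence $uv^\omega$ and $u(v\,\alpha_{U'}\beta_\xi v')^\omega$ use the same transitions infinitely often. The first word is in $L$ and the second is not, a contradiction. ∎

**Proof of Theorem 16.** Assign to each vector of $H^m$ the sum of the positions of its entries in the chain $H$. There are at most $m(h+2)$ possible sums, and the vectors with a given sum form an antichain. So $|\mathcal X|\ge(h+2)^{m-1}/m\ge(h+2)^{n-4}/n$.

Suppose that Eve chooses the item $\eta$ in a round $\alpha_U\beta_\xi$, and Adam picks a coordinate $i$. Put $y=\eta_i\neq\top$ and $x=\xi_i$. Unless the play ends, the round emits in total one of the sets $C_j$. We check that

> Eve wins immediately, or $j$ is even, exactly when $y\succeq x$.

- If $x=\top$, Adam wins immediately, and $y\prec x$.
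- If $x=0$, then $j=y$, which is even iff $y\succeq0$.
- If $x$ is even and positive, then $j=\max(y,x-1)$. This is even iff $y$ is even and $y\ge x$.
- If $x$ is odd and $x<h$, then $j=\max(y,x+1)$. This is even iff $y$ is even or $y\le x$.
- If $x=h$ is odd, Eve wins immediately, and $x$ is the least element of $H$.

Suppose that all rounds are safe. Eve chooses $\eta=\xi$ in every selected round. If Adam picks no coordinate, he loses immediately. In an infinite play each round emits some $C_j$ with $j$ even, where unselected rounds emit $C_0$. The set of colours emitted infinitely often is one of these sets, so Eve wins.

Suppose that infinitely many rounds are unsafe. Adam selects exactly those. In each of them Eve must choose some $\eta\ne\xi$. As $\mathcal X$ is an antichain, there is an $i$ with $\eta_i\prec\xi_i$, and Adam picks it. Either he wins immediately at some point, or each selected round emits some $C_j$ with $j$ odd. In the second case the set of colours emitted infinitely often is one of these sets, so he wins too. ∎

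**Proof of Theorem 17.** Suppose that infinitely many rounds are unsafe. Then infinitely many of them miss the same leaf $\xi$, and Adam selects exactly those. Eve must choose a leaf $\lambda\ne\xi$. Adam picks the child, in the direction of $\xi$, of the lowest common ancestor of $\lambda$ and $\xi$. This node is an option of $\lambda$.

All nodes that Adam picks are rejecting and lie on the branch of $\xi$, so their labels form a chain. The set of colours emitted infinitely often is one of these labels, and Adam wins.

Now suppose that all rounds are safe. Eve keeps a current leaf, and chooses its item in every selected round. When Adam picks an option $y$, she replaces the current leaf by a leaf of the pruned tree at or below $y$. If Adam picks no option in a selected round, he loses immediately. If he selects only finitely many rounds, she wins because $\emptyset$ is accepting.

Otherwise, consider the options picked infinitely often, and let $x$ be a parent of one of them with least depth. The node $x$ is accepting. From some point on, the parent of every option picked is at least as deep as $x$. Once a child of $x$ has been picked after that point, the current leaf stays below $x$. So the set $I$ of colours emitted infinitely often satisfies $I\subseteq C_x$.

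After a child $y$ of $x$ is picked, the current leaf stays at or below $y$ until the next child of $x$ is picked. That child is an option of the current leaf, so it differs from $y$. Hence at least two children of $x$ are picked infinitely often, and $I$ contains both their labels. These labels are distinct maximal rejecting subsets of $C_x$. So $I$ is accepting, and Eve wins. ∎

## D Proofs of Section 6

**Proof of Theorem 18.** The upper bound is Theorem 4 with $\ell=1$ and $h=O(d)$.

For the lower bound, let $m,K\ge2$. As in the proof of Theorem 16, there is an antichain $\mathcal X\subseteq\{1,\dots,K\}^m$, in the usual componentwise order, with $|\mathcal X|\ge K^{m-1}/m$.

We use the eight letters $\vdash,\dashv,\diamond,a,\bar a,b,\bar b,1$, and put
$$\alpha_U={\vdash}\prod_{\eta\in U}\Big(\diamond\prod_{i=1}^m a\,1^{2\eta_i}\,\bar a\Big),\qquad \beta_\xi=\Big(\prod_{i=1}^m b\,1^{2\xi_i-1}\,\bar b\Big){\dashv}.$$
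A factor $a1^j\bar a$ or $b1^j\bar b$ is an *entry* of value $j$. Each item has $m$ entries, and so does $\beta_\xi$.

The operators $\mathbf U$ and $\mathbf G$ abbreviate their usual fixpoint definitions, which have constant overhead. With variables $Y_1,\dots,Y_{2K}$ and $Y$, define
$$\begin{aligned}
\rho_{2K}&=Y_{2K},\qquad \rho_j=(\neg1\wedge Y_j)\vee(1\wedge\mathbf X\rho_{j+1})\quad\text{for }1\le j<2K,\\
\mathit{emit}&=\mathbf X\mathbf X\rho_1,\\
\mathbf N\psi&=\mathbf X\big(\neg(a\vee b)\ \mathbf U\ ((a\vee b)\wedge\psi)\big),\\
\mathit{skip}&=\mu Y.\ \mathbf N^m\big((b\wedge\mathit{emit})\vee(a\wedge Y)\big),\\
\mathit{pick}&=\neg{\dashv}\ \mathbf U\ \Big(\diamond\wedge\mathbf X\big((\neg a\vee\mathit{emit})\ \mathbf U\ (\diamond\vee b)\big)\Big),\\
\varphi&=\nu Y_{2K}.\,\mu Y_{2K-1}\cdots\nu Y_2.\,\mu Y_1.\ (\bar a\wedge\mathit{skip})\vee\big(\neg\bar a\wedge\mathbf G(\neg{\vdash}\vee\mathit{pick})\big).
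\end{aligned}$$
The formula $\varphi$ is guarded, has length $O(m+K)$, and has alternation depth at most $2K+2$.

At the start of an entry of value $j$, the formula $\mathit{emit}$ leads to the variable $Y_j$ at the last letter of that entry. The operator $\mathbf N$ advances to the start of the next entry. So on a sequence of rounds the evaluation game proceeds as follows, apart from moves that lose at once.

1. At $\mathbf G$, Adam selects a round, or waits forever and loses.
2. In $\mathit{pick}$, Eve chooses an item $\eta$ of this round. Adam can then choose any entry $i$ of the item. If he lets them all pass, Eve wins by ending the inner $\mathbf U$.
3. The variable $Y_{2\eta_i}$ is unfolded at the letter $\bar a$, and the play enters $\mathit{skip}$.
4. The play advances $m$ entries at a time until it reaches the $i$th entry of $\beta_\xi$.
5. The variable $Y_{2\xi_i-1}$ is unfolded at the letter $\bar b$, and the play returns to $\mathbf G$.

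The larger of the two indices unfolded in a round is even iff $\eta_i\ge\xi_i$. If Adam selects infinitely many rounds, Eve wins iff the largest index unfolded infinitely often is even.

If all rounds are safe, Eve wins by always choosing $\eta=\xi$. If infinitely many rounds are unsafe, Adam selects those, and wins by choosing in each an $i$ with $\eta_i<\xi_i$. By Lemma 15, every DPA for $\varphi$ has at least $2^{K^{m-1}/m}-1$ states.

Take $m=\lfloor cn\rfloor$ and $K=\min(\lfloor d/2\rfloor-1,\,m)$, for a small constant $c>0$. Then $\varphi$ has length at most $n$ and alternation depth at most $d$, and $K^{m-1}/m=2^{\Omega(n\log d)}$. ∎
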